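\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Transference for Bergman projectors by factorization]{Transference of mixed norm estimates for Bergman projectors on homogeneous Siegel domains: a proof by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ekoll\'e, Gonessa and Nana showed that mixed norm estimates for the Bergman projector pass from the tube over a homogeneous cone to the homogeneous Siegel domains of type II over that cone. We deduce their theorem from one identity, $cP=\PP K\PP$. Here $P$ is the projector of the Siegel domain, $\PP$ is the projector of the tube acting on slices, and $K$ is a convolution with an integrable kernel. The proof covers all $1\le p,q\le\infty$ at once, and all weights for which the Bergman space is non-trivial.
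\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a homogeneous Siegel domain of type II over a cone $\Omega$, and let $P_\nu$ be the orthogonal projector of a weighted space $L^2_\nu(D)$ onto its holomorphic functions. One would like to know on which mixed norm spaces $L^{p,q}_\nu(D)$ this operator is bounded. Nana and Trojan \cite{NT} obtained a range of exponents for the tube domain $T_\Omega$, and Nana \cite{Nana} did so for domains of type II.

B\'ekoll\'e, Gonessa and Nana \cite[Theorem 2.1]{BGN} then proved that every such estimate on $T_\Omega$ implies one on $D$. They turn the estimate on $T_\Omega$ into a Hardy type inequality for a generalized wave operator, integrate it over the slices of $D$, and return to the projector by a Schur test for a positive operator with a larger weight. Calzi and Peloso \cite[Corollary 6.2]{CP2} obtained transference for $p=q$ and more general weights, within a theory that links Bergman projectors to Besov spaces of boundary values, duality and atomic decompositions. They take up transference again in \cite{CP3}, where the two mixed norms in use on $D$ are compared.

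The purpose of this paper is to give a direct proof. Let $\PP$ be the projector of $T_\Omega$ acting on each slice of $D$. We construct an operator $K$, bounded on every $L^{p,q}_\nu(D)$ by Young's inequality, and a constant $c>0$ such that
\begin{equation}\label{main}
c\,P_\nu=\PP K\PP \qquad\text{on } L^2_\nu(D).
\end{equation}
The theorem follows at once. We need no wave operator, Hardy inequality, Schur test, Besov space, density theorem for Bergman spaces or estimate of a Bergman kernel.

The idea is as follows. After a Fourier transform in the real variable, $P_\nu$ is the product of $\PP$ and a Fock space projector. The second factor is a singular integral, but it acquires an integrable kernel once it is cut off smoothly in frequency. Between two copies of $\PP$, a cut-off adapted to the height above the boundary only produces a constant factor.

The ingredients are known. The Fourier description of holomorphic functions on $D$ goes back to Gindikin \cite{Gi}; see also \cite{OV,BT}. The kernels of $K$ are the Littlewood--Paley kernels of Calzi and Peloso \cite[Proposition 4.2]{CP1}, which extend those of \cite{BBGR}. The constant $c$ arises as in Calder\'on's reproducing formula \cite{Ca}. Our contribution is the identity \eqref{main} and the proof it gives.

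\section{Homogeneous cones and Siegel domains. Statement of the results}

\subsection{Homogeneous cones}
Let $V$ be an $n$-dimensional Euclidean space with inner product $(\cdot|\cdot)$. Let $\Omega\subset V$ be an open convex homogeneous cone of rank $r$ containing no line, with dual cone
\[
\Omega^*=\{\xi\in V:\ (y|\xi)>0\ \text{ for all } y\in\overline\Omega\setminus\{0\}\}.
\]
We use Vinberg's matrix realization \cite{V}, in the notation of \cite{NT,BGN}, and need only the following standard facts.

A group $H$ of triangular matrices acts linearly and simply transitively on $\Omega$. We regard $H$ as a subgroup of $GL(V)$. The adjoints $t^*$, $t\in H$, act simply transitively on $\Omega^*$, and the unit matrix $\e$ lies in $\Omega\cap\Omega^*$. For $y\in\Omega$, let $t_y\in H$ be defined by $t_y\e=y$. It depends smoothly on $y$, and $t_{sy}=s\,t_y$ for $s\in H$.

Let $Q_j(y)$ be the square of the $j$-th diagonal entry of $t_y$, and put $Q^\alpha=\prod_jQ_j^{\alpha_j}$ for $\alpha\in\R^r$. This function is smooth, positive and homogeneous on $\Omega$, and
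\begin{equation}\label{Q}
Q^\alpha(sy)=Q^\alpha(s\e)\,Q^\alpha(y)\qquad(s\in H,\ y\in\Omega).
\end{equation}
If $n_{jk}$ is the dimension of the $(j,k)$ matrix entry, set $m_j=\sum_{k>j}n_{jk}$, $n_j=\sum_{k<j}n_{kj}$ and $\tau_j=1+\frac12(m_j+n_j)$. The gamma integral of the cone converges \cite[Corollary 4.16]{NT}:
\begin{equation}\label{gamma}
\int_\Omega e^{-(y|\xi)}Q^{\lambda-\tau}(y)\,dy<\infty
\quad\text{if $\xi\in\Omega^*$ and $\lambda_j>\tfrac{m_j}2$ for all $j$.}
\end{equation}

\subsection{Homogeneous Siegel domains of type II}
Let $F:\C^m\times\C^m\to V+iV$ be a Hermitian map, linear in the first variable, and write $F(u)=F(u,u)$. Assume that $F(u)\in\overline\Omega\setminus\{0\}$ for $u\ne0$, and that for each $t\in H$ there is $\tilde t\in GL(m,\C)$ with
\begin{equation}\label{F}
tF(u)=F(\tilde tu)\qquad(u\in\C^m).
\end{equation}
The domains under study are $T_\Omega=V+i\Omega$ and
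\[
D=\{(z,u)\in(V+iV)\times\C^m:\ \im z-F(u)\in\Omega\}.
\]
Throughout, we identify $D$ with $V\times\Omega\times\C^m$ by the volume preserving map
\[
(x,y,u)\longmapsto(x+iy+iF(u),\,u).
\]
Each slice $u=\text{constant}$ is then a copy of $T_\Omega$.

Let $b=(b_1,\dots,b_r)$, where $b_j$ is the rank of the $j$-th diagonal component of $F$. Fix $\nu\in\R^r$ with $\nu_j>\frac12(m_j+b_j)$ for all $j$, and put
\[
d\mu(y)=Q^{\nu-\frac b2-\tau}(y)\,dy .
\]
For $1\le p,q\le\infty$, the space $L^{p,q}_\nu(D)$ has the norm
\[
\|f\|_{p,q}=\Big(\int_{\C^m}\int_\Omega\|f(\cdot,y,u)\|_{L^p(V)}^q\,d\mu(y)\,du\Big)^{1/q},
\]
with the usual change for $q=\infty$. Omitting the variable $u$ gives the norm of $L^{p,q}_{\nu-b/2}(T_\Omega)$. The Bergman projectors $P_\nu$ and $\PP_{\nu-b/2}$ are the orthogonal projectors of
\[
L^2_\nu(D)=L^2(dx\,d\mu\,du)\qquad\text{and}\qquad L^2_{\nu-b/2}(T_\Omega)=L^2(dx\,d\mu)
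\]
onto their subspaces of holomorphic functions.

Such a projector $P$ is \emph{bounded on $L^{p,q}$ with norm at most $N$} if $\|Pf\|_{p,q}\le N\|f\|_{p,q}$ for all $f\in L^2\cap L^{p,q}$. Equivalently, the Bergman integral operator satisfies this bound on all of $L^{p,q}$; see Remark \ref{ext}.

\subsection{Statement of the results}

\begin{thm}\label{A}
Let $\nu_j>\frac12(m_j+b_j)$ for $j=1,\dots,r$, and let $1\le p,q\le\infty$. If $\PP_{\nu-b/2}$ is bounded on $L^{p,q}_{\nu-b/2}(T_\Omega)$ with norm at most $N$, then $P_\nu$ is bounded on $L^{p,q}_\nu(D)$ with norm at most $CN^2$. The constant $C$ depends only on $D$ and $\nu$.
\end{thm}

This contains \cite[Theorem 2.1]{BGN}, where $\nu_j>\frac12(m_j+n_j+b_j)$ is assumed. The identity \eqref{main} also applies to the mixed norm of \cite{CP1,CP2}, in which the $L^p$ norm is taken over the whole \v Silov boundary:
\[
[f]_{p,q}=\Big(\int_\Omega\|f(\cdot,y,\cdot)\|_{L^p(V\times\C^m)}^q\,d\mu(y)\Big)^{1/q}.
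\]

\begin{thm}\label{B}
Under the hypotheses of Theorem \ref{A}, with $p,q<\infty$, we have $[P_\nu f]_{p,q}\le CN^2[f]_{p,q}$ for all $f\in L^2_\nu(D)$.
\end{thm}

In view of \cite{CP2,CP3}, we claim no priority for the wider range of $\nu$ or for Theorem \ref{B}.

Section 3 describes the two projectors on the Fourier side. Section 4 constructs and estimates $K$. Section 5 proves \eqref{main} and Theorem \ref{A}. Section 6, which is not needed for Theorem \ref{A}, proves Theorem \ref{B}.

\section{Fourier analysis of the Bergman projectors}

Let $\PP$ be the operator on $L^2_\nu(D)$ that applies $\PP_{\nu-b/2}$ to $f(\cdot,\cdot,u)$ for each $u$. We write
\[
\hat f(\xi,y,u)=\int_Ve^{-i(x|\xi)}f(x,y,u)\,dx ,
\]
and regard $\hat f(\xi)$ as an element of $L^2(d\mu\,du)$. For $\xi\in\Omega^*$ we define two orthogonal projectors:
\begin{itemize}
\item $E_\xi$ projects $L^2(d\mu)$ onto the line spanned by $e^{-(y|\xi)}$, which is square integrable by \eqref{gamma};
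\item $S_\xi$ projects $L^2(\C^m)$ onto the subspace of functions $e^{-(F(u)|\xi)}g(u)$ with $g$ entire.
\end{itemize}
For $\xi\notin\Omega^*$ we set $E_\xi=0$ and $S_\xi=0$. On $L^2(d\mu\,du)$ these operators act in different variables, so they commute.

For $\xi\in\Omega^*$, the Hermitian form $h(u,v)=(F(u,v)|\xi)$ is positive definite; here the inner product is extended bilinearly. The Fock space of entire functions in $L^2(e^{-2h(u,u)}du)$ has the reproducing kernel $J(\xi)e^{2h(u,v)}$ \cite{Ba}, where
\begin{equation}\label{J}
J(\xi)=\Big(\int_{\C^m}e^{-2(F(w)|\xi)}\,dw\Big)^{-1}=(2/\pi)^m\det h .
\end{equation}
Hence $S_\xi$ has the kernel $J(\xi)e^{-h(u,u)+2h(u,v)-h(v,v)}$. With $v=u-w$, this reads
\begin{equation}\label{S}
S_\xi g(u)=J(\xi)\int_{\C^m}e^{-(F(w)|\xi)}\,e^{-2i(\im F(u,w)|\xi)}\,g(u-w)\,dw .
\end{equation}

The next lemma is a form of the classical Paley--Wiener theorem for Siegel domains \cite{Gi,BT}. We include its proof.

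\begin{lem}\label{PW}
For $f\in L^2_\nu(D)$ and almost every $\xi$,
\[
\widehat{\PP f}(\xi)=E_\xi\hat f(\xi),\qquad \widehat{P_\nu f}(\xi)=E_\xi S_\xi\hat f(\xi).
\]
\end{lem}

\begin{proof}
Take orthonormal coordinates on $V$, and let $F_j(u)$ be the coordinates of $F(u)$. In the variables $(x,y,u)$, the Cauchy--Riemann equations are
\[
\partial_{y_j}f=i\,\partial_{x_j}f,\qquad
\partial_{\bar u_l}f=\sum_j(\partial_{\bar u_l}F_j)\,\partial_{y_j}f ,
\]
in the sense of distributions. After the Fourier transform in $x$, they say that $e^{(y+F(u)|\xi)}\hat f$ is annihilated by all $\partial_{y_j}$ and $\partial_{\bar u_l}$. No derivative in $\xi$ occurs. Testing against a countable dense family of test functions of $(y,u)$, we see that $f$ is holomorphic if and only if, for almost every $\xi$,
\[
\hat f(\xi,y,u)=e^{-(y|\xi)}\,e^{-(F(u)|\xi)}g_\xi(u)\quad\text{with $g_\xi$ entire.}
\]
If $\xi\notin\overline{\Omega^*}$, then $e^{-(y|\xi)}$ grows exponentially on an open subcone of $\Omega$. It is therefore not in $L^2(d\mu)$, which forces $g_\xi=0$. The boundary of $\Omega^*$ has measure zero.

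So $f$ is holomorphic exactly when $\hat f(\xi)$ lies in the range of the orthogonal projector $E_\xi S_\xi$ for almost every $\xi$. Plancherel's theorem gives the formula for $P_\nu$. The same argument without the variable $u$ gives the formula for $\PP$.
\end{proof}

\section{An integral operator associated with the Fock projectors}

Fix a function $\varphi\in C_c^\infty(\Omega^*)$ with $\varphi\ge0$ and $\varphi\not\equiv0$. For $y\in\Omega$, put
\[
k_y(x,w)=(2\pi)^{-n}\int_{\Omega^*}e^{i(x|\xi)}\,\varphi(t_y^*\xi)\,J(\xi)\,e^{-(F(w)|\xi)}\,d\xi ,
\]
and define
\[
Kf(x,y,u)=\int_{\C^m}\int_Vk_y(x',w)\,f\big(x-x'-2\im F(u,w),\,y,\,u-w\big)\,dx'\,dw .
\]

\begin{lem}\label{K}
The number $\kappa=\|k_y\|_{L^1(V\times\C^m)}$ is finite and independent of $y$. For all $1\le p,q\le\infty$,
\begin{equation}\label{Kbound}
\|Kf\|_{p,q}\le\kappa\,\|f\|_{p,q}.
\end{equation}
If $M_\xi$ denotes multiplication by the function $y\mapsto\varphi(t_y^*\xi)$, then for $f\in L^2_\nu(D)$ and almost every $\xi$,
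\begin{equation}\label{Khat}
\widehat{Kf}(\xi)=M_\xi S_\xi\hat f(\xi).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{J}, $J$ is a polynomial. On the compact support of $\varphi$ we have $(F(w)|\xi)\ge\delta|w|^2$ for some $\delta>0$. Thus $\varphi(\xi)J(\xi)e^{-(F(w)|\xi)}$ is a Schwartz function of $(\xi,w)$. Its partial inverse Fourier transform $k_\e$ is also a Schwartz function, hence integrable.

Let $t=t_y$. By \eqref{F} and \eqref{J}, $J(t^*\xi)=|\det\tilde t|^2J(\xi)$. Taking $t^*\xi$ as the variable of integration, we get
\[
|\det t|\,|\det\tilde t|^2\;k_y(tx,\tilde tw)=k_\e(x,w).
\]
The factor on the left is the Jacobian of $(x,w)\mapsto(tx,\tilde tw)$, so $\|k_y\|_1=\|k_\e\|_1$.

Minkowski's inequality and the translation invariance of $L^p(V)$ give
\begin{equation}\label{young}
\|Kf(\cdot,y,u)\|_p\le\int_{\C^m}\|k_y(\cdot,w)\|_1\,\|f(\cdot,y,u-w)\|_p\,dw .
\end{equation}
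The right side is an ordinary convolution in $u$ with a function of integral $\kappa$. Taking the norm in $L^q(du)$, and then in $L^q(d\mu)$, proves \eqref{Kbound}.

Let $f\in L^2_\nu(D)$. For almost every $(y,u)$, the right side of \eqref{young} with $p=2$ is finite. The $w$-integral defining $Kf$ then converges in $L^2(V)$, so it commutes with the Fourier transform in $x$. For $\xi\in\Omega^*$ this gives
\[
\widehat{Kf}(\xi,y,u)=\varphi(t_y^*\xi)\,J(\xi)\int_{\C^m}e^{-(F(w)|\xi)}e^{-2i(\im F(u,w)|\xi)}\hat f(\xi,y,u-w)\,dw ,
\]
and for other $\xi$ it gives $0$. By \eqref{S}, this is \eqref{Khat}.
\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{prop}\label{fact}
There is a constant $c>0$ such that $\PP K\PP=c\,P_\nu$ on $L^2_\nu(D)$.
\end{prop}

\begin{proof}
Let $\xi\in\Omega^*$. Since $E_\xi$ has rank one on $L^2(d\mu)$, we have $E_\xi M_\xi E_\xi=c(\xi)E_\xi$ with
\[
c(\xi)=\frac{\int_\Omega\varphi(t_y^*\xi)\,e^{-2(y|\xi)}\,d\mu(y)}{\int_\Omega e^{-2(y|\xi)}\,d\mu(y)} .
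\]
Write $\xi=s^*\e$ with $s\in H$. Then $t_y^*\xi=t_{sy}^*\e$ and $(y|\xi)=(sy|\e)$. By \eqref{Q}, the substitution $y'=sy$ multiplies $\mu$ by a constant, which cancels in the quotient. Hence $c(\xi)=c(\e)=:c$. We have $c>0$, because $y\mapsto t_y^*\e$ maps $\Omega$ continuously onto $\Omega^*$.

Now Lemma \ref{PW} and \eqref{Khat} give, for almost every $\xi$,
\[
(\PP K\PP f)^\wedge(\xi)=E_\xi M_\xi S_\xi E_\xi\hat f(\xi)=E_\xi M_\xi E_\xi S_\xi\hat f(\xi)
=c\,E_\xi S_\xi\hat f(\xi)=c\,\widehat{P_\nu f}(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $f\in L^2_\nu(D)\cap L^{p,q}_\nu(D)$. Apply the hypothesis to $f(\cdot,\cdot,u)$ and take the norm in $L^q(du)$. This gives $\|\PP f\|_{p,q}\le N\|f\|_{p,q}$. Together with \eqref{Kbound}, it shows that $\PP$ and $K$ both map $L^2_\nu(D)\cap L^{p,q}_\nu(D)$ into itself. By Proposition \ref{fact},
\[
\|P_\nu f\|_{p,q}=c^{-1}\|\PP K\PP f\|_{p,q}\le c^{-1}\kappa\,N^2\,\|f\|_{p,q}.\qedhere
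\]
\end{proof}

\begin{remark}\label{ext}
If $p,q<\infty$, a bound on $L^2\cap L^{p,q}$ extends to $L^{p,q}$ by density. The following routine argument covers all exponents. Let $P$ be either projector, with kernel $B$, and suppose that it has norm at most $N$. For each point $\zeta$ of the domain, the mean value inequality gives
\[
|Pf(\zeta)|\le C_\zeta\|Pf\|_{p,q}\le C_\zeta N\|f\|_{p,q}
\]
for bounded, compactly supported $f$. So $B(\zeta,\cdot)\in L^{p',q'}$, by the converse of H\"older's inequality. The Bergman integral of any $f\in L^{p,q}$ therefore converges absolutely, and it is the pointwise limit of the integrals of the truncations of $f$. Fatou's lemma gives the bound $N\|f\|_{p,q}$.
\end{remark}

\section{The case of mixed norms over the \v Silov boundary}

We prove Theorem \ref{B}. Taking the norm in $L^p(du)$ in \eqref{young} gives $[Kf]_{p,q}\le\kappa[f]_{p,q}$. By Proposition \ref{fact}, it remains to show that
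\begin{equation}\label{vv}
[\PP f]_{p,q}\le N[f]_{p,q}.
\end{equation}
We use the device of widely separated translates, as in H\"ormander \cite{Ho}. First let $f$ be a finite sum
\[
f=\sum_lf_l(x,y)\,|A_l|^{-1/p}\,\mathbf 1_{A_l}(u),
\]
where $f_l\in L^2\cap L^{p,q}$ on $T_\Omega$ and the sets $A_l\subset\C^m$ are disjoint, of finite positive measure. For $a\in V$, put $f^a(x,y)=\sum_lf_l(x+la,y)$. For almost every $y$,
\[
\lim_{|a|\to\infty}\|f^a(\cdot,y)\|_p^p=\sum_l\|f_l(\cdot,y)\|_p^p=\|f(\cdot,y,\cdot)\|_p^p .
\]
By dominated convergence, $\|f^a\|_{p,q}\to[f]_{p,q}$. Since $\PP_{\nu-b/2}$ commutes with translations in $x$, the same argument gives $\|\PP_{\nu-b/2}f^a\|_{p,q}\to[\PP f]_{p,q}$. The hypothesis, applied to $f^a$, now yields \eqref{vv}.

As $p,q<\infty$, every $f\in L^2_\nu(D)$ with $[f]_{p,q}<\infty$ is a limit of such sums in both norms. Fatou's lemma, along a subsequence whose images under $\PP$ converge almost everywhere, gives \eqref{vv} in general. \qed

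\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform}, Comm. Pure Appl. Math. \textbf{14} (1961), 187--214.

\bibitem{BBGR} D. B\'ekoll\'e, A. Bonami, G. Garrig\'os and F. Ricci, \emph{Littlewood--Paley decompositions related to symmetric cones and Bergman projections in tube domains}, Proc. London Math. Soc. \textbf{89} (2004), 317--360.

\bibitem{BGN} D. B\'ekoll\'e, J. Gonessa and C. Nana, \emph{Lebesgue mixed norm estimates for Bergman projectors: from tube domains over homogeneous cones to homogeneous Siegel domains of type II}, arXiv:1703.07854.

\bibitem{BT} D. B\'ekoll\'e and A. Temgoua Kagou, \emph{Reproducing properties and $L^p$-estimates for Bergman projections in Siegel domains of type II}, Studia Math. \textbf{115} (1995), 219--239.

\bibitem{Ca} A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. \textbf{24} (1964), 113--190.

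\bibitem{CP1} M. Calzi and M. M. Peloso, \emph{Holomorphic function spaces on homogeneous Siegel domains}, Dissertationes Math. \textbf{563} (2021); arXiv:2009.11083.

\bibitem{CP2} M. Calzi and M. M. Peloso, \emph{Boundedness of Bergman projectors on homogeneous Siegel domains}, Rend. Circ. Mat. Palermo (2) \textbf{72} (2023), 2653--2701; arXiv:2204.00463.

\bibitem{CP3} M. Calzi and M. M. Peloso, \emph{On the theory of Bergman spaces on homogeneous Siegel domains}, arXiv:2302.07531.

\bibitem{Gi} S. G. Gindikin, \emph{Analysis in homogeneous domains}, Russian Math. Surveys \textbf{19} (1964), no.~4, 1--89.

\bibitem{Ho} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{Nana} C. Nana, \emph{$L^{p,q}$-boundedness of Bergman projections in homogeneous Siegel domains of type II}, J. Fourier Anal. Appl. \textbf{19} (2013), 997--1019.

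\bibitem{NT} C. Nana and B. Trojan, \emph{$L^p$-boundedness of Bergman projections in tube domains over homogeneous cones}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011), 477--511.

\bibitem{OV} R. D. Ogden and S. V\'agi, \emph{Harmonic analysis of a nilpotent group and function theory on Siegel domains of type II}, Adv. Math. \textbf{33} (1979), 31--92.

\bibitem{V} E. B. Vinberg, \emph{The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. \textbf{12} (1963), 340--403.

\end{thebibliography}

\end{document}
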